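\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The Chung--Ross conjecture for three bins]{The Chung--Ross conjecture for at most three bins\\ and for two classes of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study colorings of the edges of a weighted bipartite multigraph in which every color has weight at most one at every vertex. Chung and Ross conjectured in 1991 that $2n-1$ colors suffice if the weights at each vertex can be packed into $n$ unit bins. We prove the conjecture for $n\le3$ with arbitrary weights; for $n=2$ the bound is attained. For every $n$ we prove it for two classes of instances: those with no weight in $(1/(n-1),1/2]$, and those with no weight in $(1/4,1/3]$ in which each weight above $1/2$ has a bin to itself. We also show that $\lceil2\Delta\rceil$ colors suffice when the maximum weighted degree is $\Delta$ and no weight lies in $(1/2,1)$. The proofs are constructive. They do not settle the conjecture for arbitrary weights when $n\ge4$.
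\end{abstract}

\maketitle

\section{Introduction}

Suppose that the weights of the edges at each vertex of a bipartite graph fit into two unit bins. How many colors are needed if no color may carry more than one unit at any vertex? Two are not always enough. Join $u$ and $v$ by two edges of weight $1/3$, give $u$ a pendant edge of weight $1$, and give $v$ two pendant edges of weight $2/3$. With two colors, the parallel edges must agree because of $u$ and must differ because of $v$. We show that three colors always suffice, and that five suffice for three bins.

Let $G$ be a finite bipartite multigraph with weights $w:E(G)\to(0,1]$. The \emph{load} of a color at a vertex is the total weight of the edges of that color there, and a coloring is \emph{proper} if no load exceeds $1$. Write $\chi(G)$ for the least number of colors in a proper coloring. Write $b(G)$ for the least $n$ such that the weights at each vertex can be packed into $n$ unit bins. Clearly $\chi(G)\ge b(G)$. Chung and Ross \cite{CR} conjectured that
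\begin{equation}\label{eq:CR}
b(G)\le n\quad\Longrightarrow\quad\chi(G)\le2n-1 .
\end{equation}

Call an edge \emph{heavy} if its weight exceeds $1/2$, and \emph{light} otherwise. If all edges are heavy, \eqref{eq:CR} follows from K\H{o}nig's theorem, and if all are light, it follows from the balanced routing of Melen and Turner \cite{MT}; see also \cite{DGHK}. The difficulty is to have both kinds at once. Lin, Du, Hu and Xue \cite{LDHX} allow both when the light weights form a chain under divisibility. Bounds for arbitrary weights were given by Du, Gao, Hwang and Kim \cite{DGHK} and by Correa and Goemans \cite{CG}. They were lowered to $\lceil2.25n\rceil$ by Feige and Singh \cite{FS} and to $\lceil2.2223n\rceil$ by Khan and Singh \cite{KS}. These two bounds give five colors for $n=2$ and seven for $n=3$, as does the study of small $n$ by Hu, Jia, Du and Hwang \cite{HJDH}. Ngo and Vu \cite{NV} show that about $5n/4$ colors can be necessary. The recent bounds of Gajjala and Khan \cite{GK} are asymptotic. Our concern is the exact value $2n-1$; we know of no earlier proof of it for $n=2$ or $n=3$.

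\subsection{Motivation from switching networks}
The problem comes from three-stage Clos networks that carry connections of different rates \cite{CR,MT}. The two sides of $G$ are the input and output switches, each with $n$ external links of unit capacity. An edge is a connection, its weight is its rate, and its color is the middle switch through which it is routed. So \eqref{eq:CR} says that $2n-1$ middle switches can route every set of connections that the external links admit.

\subsection{Main results}
Parallel edges are allowed throughout, and there is no bound on the number of vertices or of distinct weights.
\begin{itemize}[leftmargin=*]
\item \emph{At most three bins} (Corollary~\ref{cor:three}). The conjecture holds for $n\le3$. The largest value of $\chi(G)$ with $b(G)\le2$ is exactly $3$.
\item \emph{Small light edges} (Theorem~\ref{thm:small}). For every $n\ge2$ the conjecture holds if no weight lies in $(1/(n-1),1/2]$. The heavy weights are arbitrary, and heavy and light edges may share bins.
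\item \emph{A degree bound} (Theorem~\ref{thm:degree}). For a weighted degree $\Phi$ in which heavy weights are rounded upward, $\chi(G)\le\lceil2\Phi\rceil$. If the light weights are at most $1/4$, then $\chi(G)\le2\lceil\Phi\rceil-1$, and this is sharp.
\item \emph{Isolated heavy edges} (Theorem~\ref{thm:isolated}). For every $n$ the conjecture holds if each heavy edge is alone in its bin at both ends and no weight lies in $(1/4,1/3]$.
\end{itemize}
These results fall short of \eqref{eq:CR} for $n\ge4$ with unrestricted weights.

\subsection{Methods}
For the first two results we color the heavy edges in advance and complete the color classes one at a time, each as a stable matching. This is Galvin's method for list edge colorings \cite{Galvin}, with stable sets obtained by the fixed-point argument of Fleiner \cite{Fleiner}. The new ingredient is a rule by which a vertex changes its preferences from one color to the next, guided by its bin packing, so that it turns down no edge more than $n-1$ times.

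For the other two we color a subgraph by K\H{o}nig's theorem and add the remaining edges greedily, as in \cite{CG,FS,KS}. The difference is in the choice of the subgraph. We obtain it by rounding the vector $2w$ on the light edges, so that every vertex receives a share proportional to its light weight.

\subsection{Notation}
The main symbols are collected in Table~\ref{tab:notation}. For a set $S$ of edges, $w(S)$ is its total weight.

\begin{table}[ht]
\centering\small
\caption{Symbols.}\label{tab:notation}
\begin{tabular}{@{}ll@{}}
\toprule
Symbol & Meaning\\
\midrule
$E(v)$ & the edges at $v$\\
$\varepsilon$ & an upper bound, at most $1/2$, on the light weights\\
$\gamma_i$ & unused capacity at a vertex in its $i$th critical round (Section~\ref{sec:rounds})\\
$T_v$ & edges that $v$ must not reject again (Section~\ref{sec:rounds})\\
$\varphi$, $\Phi$ & rounded weight; maximum rounded degree (Section~\ref{sec:degree})\\
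$V_v$, $H_v$ & light weight at $v$; rounded heavy weight at $v$\\
$P_v(e)$ & weight of the light edges at $v$ up to and including $e$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Organization}
Section~\ref{sec:prelim} contains two lemmas on selecting edges. Section~\ref{sec:rounds} proves the conjecture for small light edges and for $n\le3$. Section~\ref{sec:degree} proves the degree bound and treats isolated heavy edges, and Section~\ref{sec:open} says where the arguments stop.

\section{Stable selections and rounding}\label{sec:prelim}

We use two classical facts. By K\H{o}nig's theorem, the edges of a bipartite multigraph of maximum degree at most $k$ can be colored with $k$ colors so that the edges at each vertex have distinct colors \cite[Chapter~20]{Schrijver}. By a theorem of Edmonds, the incidence matrix of the union of two laminar families is totally unimodular \cite[Chapter~41]{Schrijver}.

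The first lemma is an instance of the fixed-point form \cite{Fleiner} of the Gale--Shapley theorem \cite{GS}.

\begin{lemma}[Stable selection]\label{lem:stable}
Let $U\subseteq E(G)$. Suppose each vertex $v$ has a capacity $c(v)\ge0$ and a linear order on $U\cap E(v)$. Then there are a set $K\subseteq U$ and sets $S_v\subseteq U\cap E(v)$ such that
\begin{enumerate}[label=(\roman*)]
\item $K\cap E(v)$ is the longest initial segment of $S_v$ of weight at most $c(v)$, for every $v$;
\item every edge of $U\setminus K$ lies in $S_v$ for one of its ends $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $S\subseteq U$, let $\rho_L(S)$ be the set of $e\in S$ such that, at the left end $v$ of $e$, the edges of $S\cap E(v)$ up to and including $e$ weigh more than $c(v)$. Define $\rho_R(S)$ in the same way with right ends. Both maps preserve inclusion, and hence so does
\[
S\longmapsto U\setminus\rho_R\bigl(U\setminus\rho_L(S)\bigr).
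\]
Its iterates starting from $U$ decrease to a fixed point $S_L$. Put $S_R=U\setminus\rho_L(S_L)$, so that $S_L=U\setminus\rho_R(S_R)$, and let
\[
K=S_L\cap S_R=S_L\setminus\rho_L(S_L)=S_R\setminus\rho_R(S_R).
\]
Take $S_v=S_L\cap E(v)$ on the left and $S_v=S_R\cap E(v)$ on the right. The last display gives (i), and (ii) holds because $U\setminus K=\rho_L(S_L)\cup\rho_R(S_R)$.
\end{proof}

We say that $v$ \emph{rejects} the edges of $S_v\setminus K$.

\begin{lemma}[Proportional rounding]\label{lem:round}
Fix a linear order on the light edges. For a light edge $e$ at $v$, let $I_v(e)$ be the set of light edges at $v$ up to and including $e$, and put $P_v(e)=w(I_v(e))$. There is a set $F$ of light edges that contains every edge of weight $1/2$ and satisfies, for all such $v$ and $e$,
\[
\lfloor2P_v(e)\rfloor\le|F\cap I_v(e)|\le\lceil2P_v(e)\rceil .
\]
\end{lemma}

\begin{proof}
Consider the vectors $y$ on the light edges with
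\[
\lfloor2w(e)\rfloor\le y(e)\le1,\qquad
\lfloor2P_v(e)\rfloor\le y(I_v(e))\le\lceil2P_v(e)\rceil .
\]
They form a polytope that contains $2w$. The sets $I_v(e)$ with $v$ on the left form a laminar family, as do those with $v$ on the right. So the constraint matrix is totally unimodular, and any vertex of the polytope is the indicator vector of a suitable $F$.
\end{proof}

\section{Small light edges and three bins}\label{sec:rounds}

\begin{theorem}[Small light edges]\label{thm:small}
Let $n\ge2$ and $b(G)\le n$. If no weight lies in $(1/(n-1),1/2]$, then $\chi(G)\le2n-1$.
\end{theorem}

In this section $G$ satisfies these hypotheses and $\varepsilon=\min\{1/2,\,1/(n-1)\}$. Every light weight is at most $\varepsilon$, and
\begin{equation}\label{eq:eps}
(n-1)\varepsilon\le1,\qquad(n+1)\varepsilon\le2 .
\end{equation}

\subsection{The rounds}
At each vertex fix a partition of $E(v)$ into $n$ bins of weight at most $1$, some possibly empty. A bin contains at most one heavy edge. By K\H{o}nig's theorem we can color the heavy edges with the colors $1,\dots,n$ so that those at a common vertex have distinct colors.

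The light edges are colored in rounds $t=1,\dots,2n-1$. In round $t$ let $U$ be the set of light edges that are still uncolored. Put $c(v)=1-w(h)$ if $v$ meets a heavy edge $h$ of color $t$, and $c(v)=1$ otherwise. We apply Lemma~\ref{lem:stable}, with the orders described next, and give the color $t$ to the edges of $K$. By (i), no load exceeds $1$.

A round is \emph{critical} for $v$ if $v$ rejects some edge in it. Up to and including its $n$th critical round, $v$ names a \emph{preferred} bin in each round. A bin becomes \emph{spent} when it has been preferred in a critical round. The order at $v$ in round $t$ is chosen by three rules.
\begin{enumerate}[label=(R\arabic*)]
\item If $v$ meets a heavy edge of color $t$, the bin of that edge is preferred.
\item Otherwise, if some bin is not spent, $v$ prefers an unspent bin that contains no heavy edge of color greater than $t$.
\end{enumerate}
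In both cases the edges of the preferred bin come first, and the others follow by \emph{nondecreasing} weight. When all $n$ bins have been spent, let $T_v$ be the set of edges that are then still uncolored and have been rejected by $v$ exactly $n-1$ times.
\begin{enumerate}[label=(R\arabic*),resume]
\item In every later round the uncolored edges of $T_v$ come first, and the others follow in any order.
\end{enumerate}

These rules can always be followed. A bin whose heavy edge has color $t$ is not preferred before round $t$, so the bin in (R1) is unspent. For (R2) with $t\le n$, at most $t-1$ bins are spent and at most $n-t$ contain a heavy edge of a later color, so a suitable bin exists. For $t>n$ every unspent bin is suitable. Thus the first $n$ critical rounds have distinct preferred bins. Rule (R3) applies only when $t>n$, and then $c(v)=1$.

\subsection{Counting rejections}
Fix a vertex $v$. The \emph{gap} of round $t$ is $1$ minus the load of color $t$ at $v$ after that round.

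\begin{lemma}[Gaps]\label{lem:gap}
The gap of a critical round is less than $\varepsilon$. Under (R1) or (R2), every edge rejected by $v$ lies outside the preferred bin and weighs more than the gap.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stable}(i), the first rejected edge does not fit, so it weighs more than the gap. This gives the first statement. Under (R1) or (R2) the light edges of the preferred bin come first and weigh at most $c(v)$ in total, so none of them is rejected. The other edges are sorted by nondecreasing weight, so every rejected edge weighs at least as much as the first.
\end{proof}

\begin{lemma}[The urgent edges fit]\label{lem:urgent}
If $v$ has at least $n$ critical rounds, then $w(T_v)\le1$.
\end{lemma}

\begin{proof}
Let $B_i$ be the preferred bin and $\gamma_i$ the gap of the $i$th critical round, $1\le i\le n$. The colors of these rounds have total load $\sum_i(1-\gamma_i)$ at $v$, and no edge of $T_v$ has one of them. Since $w(E(v))\le n$,
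\begin{equation}\label{eq:gaps}
w(T_v)\le\gamma_1+\dots+\gamma_n .
\end{equation}
If $T_v$ lies in one bin, then $w(T_v)\le1$. The same holds if $|T_v|\le n-1$, by \eqref{eq:eps}. We show that there is no other case.

Otherwise choose $n$ edges of $T_v$ that do not all lie in one bin, and join each to the indices $i$ of the critical rounds in which $v$ rejected it. An edge of $B_j$ is not joined to $j$, by Lemma~\ref{lem:gap}, so it is joined to all the other $n-1$ indices. Hence every nonempty set of chosen edges has at least $n-1$ neighbors, and the whole set has $n$. By Hall's theorem the chosen edges can be numbered $e_1,\dots,e_n$ so that $e_i$ was rejected in the $i$th critical round. Lemma~\ref{lem:gap} gives $w(e_i)>\gamma_i$ for every $i$, which contradicts \eqref{eq:gaps}.
\end{proof}

\begin{lemma}[Few rejections]\label{lem:few}
The vertex $v$ rejects no edge more than $n-1$ times.
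\end{lemma}

\begin{proof}
This is clear if $v$ has fewer than $n$ critical rounds. Otherwise every bin is preferred in one of the first $n$ critical rounds, so each edge is rejected at most $n-1$ times in these rounds. By Lemma~\ref{lem:urgent} and (R3), an edge of $T_v$ is never rejected by $v$ again. Every other edge that is still uncolored has been rejected by $v$ at most $n-2$ times.

It therefore suffices to show that there are at most $n+1$ critical rounds. By Lemma~\ref{lem:gap} and \eqref{eq:eps}, the colors of $n+1$ critical rounds have total load greater than $(n+1)(1-\varepsilon)\ge n-1$ at $v$. The uncolored edges at $v$ then weigh less than $1$ in total. As $c(v)=1$ in all later rounds, $v$ rejects nothing more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
By Lemma~\ref{lem:stable}(ii), a light edge that remains uncolored in a round is rejected in that round by one of its ends. By Lemma~\ref{lem:few} this happens at most $2n-2$ times. So every edge is colored within $2n-1$ rounds, and the coloring is proper.
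\end{proof}

\begin{corollary}[At most three bins]\label{cor:three}
If $b(G)\le n\le3$, then $\chi(G)\le2n-1$. The largest value of $\chi(G)$ with $b(G)\le2$ is $3$.
\end{corollary}

\begin{proof}
For $n=1$ one color suffices. For $n=2$ and $n=3$ the interval excluded in Theorem~\ref{thm:small} is empty. The example in the introduction has $b(G)=2$ and needs three colors.
\end{proof}

\section{A degree bound and isolated heavy edges}\label{sec:degree}

Now let $G$ be arbitrary, and let $\varepsilon\in(0,1/2]$ be any upper bound on its light weights. Put
\[
\varphi(x)=x\quad(x\le\tfrac12),\qquad
\varphi(x)=\min\Bigl\{1,\ \frac{x-\varepsilon}{1-2\varepsilon}\Bigr\}\quad(x>\tfrac12),
\]
where the second value is read as $1$ if $\varepsilon=1/2$. Then $x\le\varphi(x)\le1$ on $(0,1]$. Let $V_v$ be the weight of the light edges at $v$, let $H_v$ be the sum of $\varphi(w(h))$ over the heavy edges $h$ at $v$, and put $\Phi=\max_v(V_v+H_v)$. If no weight lies in $(1/2,1)$, then $\Phi$ is the maximum weighted degree.

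\begin{theorem}[Degree bound]\label{thm:degree}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\chi(G)\le\lceil2\Phi\rceil$.
\item If $\varepsilon\le1/4$, then $\chi(G)\le2\lceil\Phi\rceil-1$.
\end{enumerate}
\end{theorem}

\subsection{The skeleton}
Order the light edges by nonincreasing weight, breaking ties once and for all, and take $F$ from Lemma~\ref{lem:round}. The \emph{skeleton} consists of $F$ and the heavy edges. If $v$ meets $a_v$ heavy edges, then $a_v\le2H_v$, so its degree in the skeleton is at most
\begin{equation}\label{eq:deg}
a_v+\lceil2V_v\rceil\le\lceil2\Phi\rceil .
\end{equation}
With $\lceil2\Phi\rceil$ colors, K\H{o}nig's theorem gives the skeleton edges at each vertex distinct colors. With $2n-1$ colors, where $n\ge\Phi$ is an integer, one exception per vertex may be needed. Call $v$ \emph{crowded} if its degree in the skeleton is $2n$. A crowded vertex meets $F$, since $2n$ heavy edges would give $H_v>n$. Its \emph{spare} edge is its last edge in $F$.

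\begin{lemma}\label{lem:skeleton}
Let $n\ge\Phi$ be an integer. Every heavy edge $h$ at a crowded vertex has $w(h)<1-\varepsilon$. The skeleton has a proper coloring with $2n-1$ colors in which, at each vertex, all edges other than the spare edge of that vertex have distinct colors.
\end{lemma}

\begin{proof}
At a crowded vertex, $a_v+2V_v>2n-1$ by \eqref{eq:deg}, while $2H_v+2V_v\le2n$. So
\[
\sum_{h}\bigl(2\varphi(w(h))-1\bigr)=2H_v-a_v<1,
\]
where $h$ runs over the heavy edges at $v$. All terms are positive, so each $h$ has $\varphi(w(h))<1$, that is, $w(h)<1-\varepsilon$.

Detach the spare edge from each crowded vertex and attach it to a new vertex on the same side. The maximum degree is now at most $2n-1$. Apply K\H{o}nig's theorem and undo the detachments. At its crowded vertex a spare edge shares its color with one other edge, of weight at most $1-\varepsilon$, so the coloring is proper.
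\end{proof}

\subsection{Blocked colors}
We extend either coloring of the skeleton to the remaining light edges, one at a time in the fixed order. Let $e$ be the next edge, let $s=w(e)$, and let $v$ be an end of $e$. Since $e\notin F$, we have $s<1/2$. A color is \emph{blocked} at $v$ if its load there exceeds $1-s$. We may give $e$ any color that is blocked at neither end.

\begin{lemma}[Counting blocked colors]\label{lem:blocked}
Suppose that the skeleton edges at $v$ have distinct colors, except possibly for one edge $f\in F$ that comes after $e$. Then the number of colors blocked at $v$ is less than
\[
P_v(e)+H_v+\frac{w(f)}{1-2s},
\]
where $w(f)=0$ if there is no exception.
\end{lemma}

\begin{proof}
Write $P=P_v(e)$ and $d=|F\cap I_v(e)|$, so that $d+1>2P$. Give each colored light edge $g$ at $v$ a nonnegative \emph{surplus}:
\begin{itemize}[leftmargin=*]
\item $w(g)$, if $g\notin F$ or $g=f$;
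\item $w(g)-s$, if $g\in F$ comes before $e$;
\item $0$, if $g\in F\setminus\{f\}$ comes after $e$.
\end{itemize}
The total surplus is $P-(d+1)s+w(f)<(1-2s)P+w(f)$.

A color with no heavy edge at $v$ contains at most one edge of $F\setminus\{f\}$ there, so its load is at most $s$ plus its surplus. If it is blocked, its surplus exceeds $1-2s$.

A color with a heavy edge of weight $x$ at $v$ contains no edge of $F\setminus\{f\}$ there, so its load is $x$ plus its surplus. If it is blocked, its surplus is at least
\[
\max\{0,\,1-s-x\}\ge(1-2s)\bigl(1-\varphi(x)\bigr).
\]
This inequality is trivial if $\varphi(x)=1$. Otherwise $s\le\varepsilon<1/2$, and it follows from
\[
1-\varphi(x)=\frac12-\frac{x-1/2}{1-2\varepsilon}\le\frac12-\frac{x-1/2}{1-2s}=\frac{1-s-x}{1-2s}.
\]
So if $k$ colors are blocked, the total surplus is at least $(1-2s)(k-H_v)$. Comparing the two bounds proves the lemma.
\end{proof}

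\begin{lemma}\label{lem:safe}
Let $n\ge\Phi$ be an integer, and color the skeleton as in Lemma~\ref{lem:skeleton}. If $v$ is not crowded, or if $s\le1/4$, then at most $n-1$ colors are blocked at $v$.
\end{lemma}

\begin{proof}
If $v$ is not crowded, Lemma~\ref{lem:blocked} gives fewer than $V_v+H_v\le n$ blocked colors. Let $v$ be crowded, with spare edge $f$, and let $s\le1/4$.

Suppose first that at most one edge of $F\cap E(v)$ comes after $e$. Then the $2n-1$ skeleton edges at $v$ other than $f$ all weigh at least $s$, and every color contains one of them. If $n$ colors were blocked, then, counting $e$ itself,
\[
w(E(v))>n(1-s)+(n-1)s+s=n .
\]
This contradicts $w(E(v))\le\Phi$.

Otherwise $f$ and another edge of weight at least $w(f)$ come after $e$. Hence
\[
V_v-P_v(e)\ge2w(f)\ge\frac{w(f)}{1-2s},
\]
and Lemma~\ref{lem:blocked} again gives fewer than $V_v+H_v\le n$ blocked colors.
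\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
(a) Color the skeleton with $\lceil2\Phi\rceil$ colors and no exceptions. By Lemma~\ref{lem:blocked}, fewer than $\Phi$ colors are blocked at each end of $e$, so some color is blocked at neither.

(b) Take $n=\lceil\Phi\rceil$. By Lemma~\ref{lem:safe}, at most $2n-2$ of the $2n-1$ colors are blocked at an end of $e$.
\end{proof}

\begin{example}
Part (b) is sharp for every value of $\lceil\Phi\rceil$. Take $\varepsilon=1/4$ and a star with $2n-1$ edges of weight $1/2+1/(8n)$. Each edge has rounded weight $1/2+1/(4n)$, so $\Phi=n-1/(4n)$, and all $2n-1$ edges need different colors.
\end{example}

\subsection{Isolated heavy edges}

\begin{theorem}[Isolated heavy edges]\label{thm:isolated}
Suppose that the edges at each vertex can be packed into $n$ unit bins so that every heavy edge is alone in its bin. Then $\chi(G)\le2n-1$ in each of the following cases.
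\begin{enumerate}[label=(\alph*)]
\item No weight lies in $(1/4,1/3]$.
\item At each vertex, the bins without a heavy edge have total free space at least $1/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\varepsilon=1/2$. Then $H_v=a_v$ and $V_v\le n-a_v$, so $\Phi\le n$. In case (b) we have $\Phi\le n-1/2$, and Theorem~\ref{thm:degree}(a) applies.

In case (a) we may assume $n\ge4$, by Corollary~\ref{cor:three}. Color the skeleton as in Lemma~\ref{lem:skeleton}. It suffices to show that at most $n-1$ colors are blocked at each end $v$ of the next edge $e$. By Lemma~\ref{lem:safe} we may assume that $v$ is crowded and $s>1/3$. Since $\varepsilon=1/2$, Lemma~\ref{lem:skeleton} shows that $v$ meets no heavy edge.

Let $k=|I_v(e)|$. All these edges weigh more than $1/3$, so $k\le2n$, and at least $\lfloor2k/3\rfloor$ of them lie in $F$. As $e$ is still uncolored, at most $\lceil k/3\rceil-1$ colored edges at $v$ lie outside $F$. A blocked color has load greater than $1/2$, so it contains at least two edges at $v$, and one of these lies outside $F$ or is the spare edge of $v$. The number of blocked colors is therefore at most $\lceil k/3\rceil\le\lceil2n/3\rceil\le n-1$.
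\end{proof}

\section{Open problems}\label{sec:open}

Both arguments let each end of an edge exclude at most $n-1$ colors. The following cases lie just beyond them.
\begin{enumerate}[leftmargin=*]
\item \emph{Four bins.} Does $b(G)\le4$ imply $\chi(G)\le7$? By Theorem~\ref{thm:small}, a counterexample has a weight in $(1/3,1/2]$. The proof of Lemma~\ref{lem:urgent} still shows that $T_v$ lies in one bin or has at most three edges, but three such edges need not fit together.
\item \emph{Three bins.} Can five colors be necessary when $b(G)\le3$, or do four always suffice?
\item \emph{Isolated heavy edges.} Remove the condition on $(1/4,1/3]$ from Theorem~\ref{thm:isolated}(a). It is used only at crowded vertices, for an edge that is followed by at least two edges of $F$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{CR} S.-P. Chung and K.~W. Ross, \emph{On nonblocking multirate interconnection networks}, SIAM J. Comput. \textbf{20} (1991), 726--736.

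\bibitem{CG} J.~R. Correa and M.~X. Goemans, \emph{Improved bounds on nonblocking 3-stage Clos networks}, SIAM J. Comput. \textbf{37} (2007), 870--894.

\bibitem{DGHK} D.-Z. Du, B.~Gao, F.~K. Hwang, and J.~H. Kim, \emph{On multirate rearrangeable Clos networks}, SIAM J. Comput. \textbf{28} (1998), 463--470.

\bibitem{FS} U.~Feige and M.~Singh, \emph{Edge coloring and decompositions of weighted graphs}, Algorithms -- ESA 2008, Lecture Notes in Comput. Sci., vol. 5193, Springer, 2008, pp.~405--416.

\bibitem{Fleiner} T.~Fleiner, \emph{A fixed-point approach to stable matchings and some applications}, Math. Oper. Res. \textbf{28} (2003), 103--126.

\bibitem{GK} R.~Gajjala and A.~Khan, \emph{Asymptotically optimal weighted edge colorings via local bin packing}, arXiv:2611.03190, 2026.

\bibitem{GS} D.~Gale and L.~S. Shapley, \emph{College admissions and the stability of marriage}, Amer. Math. Monthly \textbf{69} (1962), 9--15.

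\bibitem{Galvin} F.~Galvin, \emph{The list chromatic index of a bipartite multigraph}, J. Combin. Theory Ser. B \textbf{63} (1995), 153--158.

\bibitem{HJDH} X.-D. Hu, X.-H. Jia, D.-Z. Du, and F.~K. Hwang, \emph{Monotone routing in multirate rearrangeable Clos networks}, J. Parallel Distrib. Comput. \textbf{61} (2001), 1382--1388.

\bibitem{KS} A.~Khan and M.~Singh, \emph{On weighted bipartite edge coloring}, FSTTCS 2015, LIPIcs, vol.~45, 2015, pp.~136--150.

\bibitem{LDHX} G.-H. Lin, D.-Z. Du, X.-D. Hu, and G.~Xue, \emph{On rearrangeability of multirate Clos networks}, SIAM J. Comput. \textbf{28} (1999), 1225--1231.

\bibitem{MT} R.~Melen and J.~S. Turner, \emph{Nonblocking multirate networks}, SIAM J. Comput. \textbf{18} (1989), 301--313.

\bibitem{NV} H.~Q. Ngo and V.~H. Vu, \emph{Multirate rearrangeable Clos networks and a generalized edge-coloring problem on bipartite graphs}, SIAM J. Comput. \textbf{32} (2003), 1040--1049.

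\bibitem{Schrijver} A.~Schrijver, \emph{Combinatorial optimization: polyhedra and efficiency}, Springer, Berlin, 2003.

\end{thebibliography}

\end{document}
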